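\documentclass[aps,pra,reprint,twocolumn,longbibliography]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage{physics}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\begin{document}
\title{Exact injection spectroscopy of momentum state lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Injection spectroscopy infers the local density of states of a synthetic lattice from the loss of atoms out of a tunable probe site, by way of Fermi's golden rule. We replace the golden rule with an exact inversion formula. For noninteracting atoms, one loss spectrum taken at one evolution time $T$ determines the local density of states at any probe coupling, with no phase measurement and no model of the lattice. At a coupling that allows a loss of order unity, a spectrum of bandwidth $W$ is recovered at Fourier-limited resolution and relative accuracy $\epsilon$ from $WT/\epsilon^2$ atoms, up to logarithms. Near the uniform lattice, we prove that shaped or adaptive probe pulses cannot improve on this scaling. Finally, we show that the loss at one edge of a finite chain yields the bulk Hofstadter spectrum, free of edge modes, together with its Chern numbers.
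\end{abstract}
\maketitle

\section{Introduction}

Lattices of laser-coupled atomic momentum states offer link-by-link control of tight-binding Hamiltonians~\cite{Gadway,Meier}. As in other atomic systems, their spectra can be measured by exchanging population with an auxiliary level. Such methods have been applied to spin-orbit coupled gases~\cite{Cheuk}, Rydberg synthetic dimensions~\cite{Kanungo}, and non-Hermitian lattices~\cite{LiXu,Liang}. Paladugu \textit{et al.}~\cite{Paladugu} used one momentum state as a local probe and identified its loss rate with the local density of states (LDOS) through Fermi's golden rule. They found qualitative agreement with theory for uniform chains, and proposed to image the Hofstadter butterfly in the same way.

The golden rule forces a compromise, since a weak probe gives little signal and a strong probe distorts the spectrum. Recent work bounds the error due to a finite probe coupling~\cite{Zhao} or corrects for it with a desaturation function~\cite{Polaron}. Methods that avoid perturbation theory use other data or further assumptions. They require time traces of an amplitude or an autocorrelator~\cite{Burgarth,Matsuura}, time traces of the populations in a chiral lattice~\cite{Tian}, a scattering measurement~\cite{Ciccarello}, or a known family of spectra~\cite{Shi}. We are not aware of an exact inversion of the loss spectrum itself.

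Here we give such an inversion, for an arbitrary lattice and to all orders in the coupling. One scan of the probe energy at a fixed duration contains everything that any experiment on the probe could learn in that time, and an explicit formula extracts it. Because the coupling need not vanish as the accuracy $\epsilon$ improves, the number of atoms grows as $\epsilon^{-2}$, up to logarithms, in place of the $\epsilon^{-3}$ of the golden rule. All of our results are analytical and concern noninteracting atoms.

Section~\ref{theory} derives the inversion. Section~\ref{methods} turns it into a protocol with a guaranteed error. In Sec.~\ref{simple}, we consider few-site and uniform lattices and prove a matching lower bound on the atom number. In Sec.~\ref{extended}, we treat the Aubry-Andr\'e-Harper-Hofstadter model and scanning-mode probes, and we conclude in Sec.~\ref{conc}.

\section{Theory}
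\label{theory}

We set $\hbar=1$ and start from the Hamiltonian of Ref.~\cite{Paladugu},
\begin{equation}
H=E\ketbra{0}{0}+g\big(\ketbra{0}{1}+\ketbra{1}{0}\big)+H_{\rm latt}.
\end{equation}
The probe $\ket0$ has energy $E$ and couples with strength $g>0$ to the injection site $\ket1$. The lattice may be finite or infinite, of any geometry, with its spectrum in $[-W,W]$. Its return amplitude and Green's function are
\begin{align}
C(s)&=\bra1e^{-iH_{\rm latt}s}\ket1=\int\rho(\omega)e^{-i\omega s}\,d\omega,\\
G(z)&=\int\frac{\rho(\omega)\,d\omega}{z-\omega}=-i\int_0^\infty C(s)e^{izs}\,ds,
\end{align}
where $\rho$ is the LDOS and $\Im z>0$. Knowledge of $C$ on $[0,S]$ gives the LDOS at resolution $1/S$,
\begin{equation}
\rho_S(E)=\frac1\pi\Re\int_0^S\Big(1-\frac sS\Big)C(s)e^{iEs}\,ds.
\label{eq:rhoS}
\end{equation}

An atom starts in the probe, where its amplitude at time $\tau$ is $a(\tau)$. The data are the survival probability $P(E)=|a(T)|^2$ at one time $T$, or equivalently the loss rate
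\begin{equation}
\Gamma(E)=-\frac1T\ln P(E).
\end{equation}
The golden rule is the lowest-order relation $\Gamma\approx2\pi g^2\rho_T$.

We write $(h*k)(s)=\int_0^sh(s-s')k(s')\,ds'$, with unit $\delta$ and powers $h^{*n}$, and define $\exp_*$ and $\ln_*$ by their power series. Since
\begin{equation}
|h^{*n}(s)|\le(\sup|h|)^n\,\frac{s^{n-1}}{(n-1)!},
\label{eq:conv}
\end{equation}
all of the convolution series below converge, however large $h$ is. Their values on $[0,S]$ depend only on $h$ on $[0,S]$.

Eliminating the lattice amplitudes from the Schr\"odinger equation gives
\begin{equation}
\dot a=-iEa-g^*\,[C*(ga)],\qquad a(0)=1.
\label{eq:eom}
\end{equation}
This also holds for a time-dependent $E$ and a time-dependent, complex $g$. No probe pulse of duration $T$ can therefore depend on more than the function $C$ on $[0,T]$. We now show that the spectrum $\Gamma(E)$ for a square pulse determines all of this function.

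\subsection{Exact inversion}

We expand $a(T)$ in powers of $g$ and put $f=g^2C$. A term of order $g^{2n}$ describes $n$ excursions into the lattice, and an excursion of length $s_i$ contributes $-f(s_i)$. If the excursions last a total time $s$, the remaining time contributes a phase $e^{-iE(T-s)}$. It is shared among $n+1$ stays in the probe, which gives a volume $(T-s)^n/n!$. Hence
\begin{align}
A(E)&\equiv e^{iET}a(T)=1+\int_0^TK(s)e^{iEs}\,ds,\label{eq:A}\\
K(s)&=\sum_{n\ge1}\frac{(s-T)^n}{n!}f^{*n}(s).\label{eq:K}
\end{align}
The kernel $K$ is the amplitude analog of a classical sojourn-time distribution~\cite{Takacs}.

Our central result is that Eq.~\eqref{eq:K} can be solved for $C$ in closed form. For every $g$ and every $0<s<T$,
\begin{equation}
\boxed{\;g^2C(s)=-\frac1s\sum_{n\ge1}\binom{s/T}{n}Q^{*n}(s),\;}
\label{eq:main}
\end{equation}
where
\begin{equation}
Q(s)=\frac{T}{T-s}\,K(s).
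\label{eq:Q}
\end{equation}

The proof is a form of Lagrange inversion, modeled on the theory of convolution polynomials~\cite{Knuth}. We introduce the family
\begin{equation}
Q_x(s)=\sum_{n\ge1}\frac{x(x+s)^{n-1}}{n!}f^{*n}(s),
\label{eq:Qx}
\end{equation}
for which $Q_{-T}=Q$. We also need Hurwitz's polynomial identity~\cite{Hurwitz,Pitman},
\begin{multline}
\sum_{I\subseteq\{1,\dots,n\}}x(x+s_I)^{|I|-1}\,y(y+s_{I^c})^{|I^c|-1}\\
=(x+y)(x+y+s_1+\dots+s_n)^{n-1},
\end{multline}
where $s_I=\sum_{i\in I}s_i$. Multiplying it by $f(s_1)\cdots f(s_n)/n!$, integrating at fixed $\sum_is_i=s$, and summing over $n$ gives the group law
\begin{equation}
(\delta+Q_x)*(\delta+Q_y)=\delta+Q_{x+y}.
\label{eq:group}
\end{equation}
For every positive integer $\mu$, it follows that
\begin{equation}
Q_{-\mu T}(s)=\sum_{n\ge1}\binom{\mu}{n}Q^{*n}(s).
\label{eq:power}
\end{equation}
By Eq.~\eqref{eq:conv}, both sides are entire in $g^2$ for any real $\mu$. At each order in $g^2$ both are polynomials in $\mu$, so Eq.~\eqref{eq:power} holds for all real $\mu$. We now fix $s$ and choose $\mu=s/T$. Every term of Eq.~\eqref{eq:Qx} with $n\ge2$ vanishes at $x=-s$, leaving $Q_{-s}(s)=-sf(s)$. This proves Eq.~\eqref{eq:main}.

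\subsection{Recovering the phase}

The experiment measures only $|A|^2=P$ on the real axis. The phase follows from a logarithmic dispersion relation, up to a factor set by the complex zeros of $A$~\cite{Toll}.

The kernel $K$ is smooth, with $K(0)=-g^2T$ and $K(T)=0$. Integrating Eq.~\eqref{eq:A} by parts gives
\begin{equation}
A(E)=1-ig^2T/E+O(|E|^{-2})
\label{eq:asym}
\end{equation}
uniformly for $\Im E\ge0$. The entire function $A$ thus has finitely many zeros in this half-plane, and $\Gamma$ is integrable. Let $z_j=x_j+iy_j$, $j=1,\dots,m$, be the zeros with $y_j>0$, counted with multiplicity, and let
\begin{equation}
B(E)=\prod_{j=1}^m\frac{E-z_j}{E-z_j^*}.
\end{equation}
The function $\ln(A/B)$ is analytic for $\Im E>0$ and decays as $1/E$, with at worst logarithmic singularities on the real axis. By the Paley-Wiener theorem, it equals $\int_0^\infty\ell_0(s)e^{iEs}ds$ for a square-integrable $\ell_0$. Its real part on the real axis is $-T\Gamma/2$, so that
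\begin{equation}
\ell_0(s)=-\frac T{2\pi}\int\Gamma(E)e^{-iEs}\,dE.
\label{eq:l0}
\end{equation}
For large $\Im E$, we add the Laplace representation of $\ln B$ and exponentiate. The result is
\begin{align}
\delta+K&=\exp_*(\ell),\label{eq:exp}\\
\ell(s)&=\ell_0(s)-\frac2s\sum_{j=1}^me^{-ix_js}\sinh(y_js).\label{eq:ell}
\end{align}

Taking $s\to0$, where $\ell(0)=K(0)$, yields the sum rule
\begin{equation}
\int\Gamma(E)\,dE=2\pi g^2-\frac{4\pi}T\sum_{j=1}^my_j.
\label{eq:sum}
\end{equation}
This is the counterpart of the first trace formula of Zakharov-Shabat scattering~\cite{Faddeev}. It provides a test that uses only the data and the calibrated value of $g$. The area under the loss spectrum equals $2\pi g^2$ if and only if $m=0$, and in that case $\ell=\ell_0$.

Two conditions guarantee $m=0$ in advance. The first is $gT<\pi/2$. The initial state has energy uncertainty $g$, so the Mandelstam-Tamm bound~\cite{MT} gives $P\ge\cos^2(gT)>0$. As the coupling is raised from zero, no zero can then cross the real axis, and Eq.~\eqref{eq:asym} prevents any from arriving from infinity. The same threshold is known for Zakharov-Shabat eigenvalues~\cite{Klaus}.

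The second condition allows much larger $gT$ when the LDOS is smooth. Let $\|h\|$ be the norm of the operator $k\mapsto h*k$ on $L^2[0,T]$, and define
\begin{equation}
\kappa=g^2T\|C\|,\qquad\|C\|\le\min\Big\{T,\sup_{\Im z>0}|G(z)|\Big\}.
\label{eq:kappa}
\end{equation}
The bounds follow from $|C|\le1$ and from Plancherel's theorem. Equation~\eqref{eq:eom} gives $A-1=-g^2\int_0^Te^{iE\tau}(C*a)\,d\tau$. Since $|a|\le1$, we find
\begin{equation}
|A(E)-1|\le\kappa
\label{eq:A1}
\end{equation}
for real $E$, and by the maximum principle for $\Im E\ge0$. Thus $m=0$ whenever $\kappa<1$.

At stronger coupling zeros can appear, and they would ordinarily make the phase ambiguous. Here they do not, because $\Gamma$ also fixes $B$. To see this, we write
\begin{equation}
a(T)=\frac1{2\pi i}\oint\frac{e^{-i\zeta T}\,d\zeta}{\zeta-E-g^2G(\zeta)}
\end{equation}
on a large circle, with $G$ continued to the exterior of $[-W,W]$. For $|\zeta|\ge W+g$ we have $|g^2G|\le g$. By Rouch\'e's theorem, for large $|E|$ the integrand has exactly one pole $z(E)$ in this region. It obeys $z=E+g^2G(z)$, so
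\begin{equation}
z(E)=E+\sum_{k\ge1}r_kE^{-k},
\end{equation}
and the $r_k$ are real because the moments of $\rho$ are real. Shrinking the contour to $|\zeta|=W+g$ gives
\begin{equation}
A(E)=\frac{dz}{dE}\,e^{-iT(z-E)}+O(e^{-T\Im E}).
\end{equation}
As $E\to i\infty$, the function $\ln(A/B)$, which is known from Eq.~\eqref{eq:l0}, therefore has an asymptotic series $\sum_kc_kE^{-k}$. Separating the real and imaginary parts of its coefficients gives
\begin{align}
\sum_k(\Re c_k)E^{-k}&=\ln\Big(1-\sum_kkr_kE^{-k-1}\Big),\label{eq:re}\\
\Im c_k&=-Tr_k+\frac2k\sum_{j=1}^m\Im(z_j^k).\label{eq:im}
\end{align}
Equation~\eqref{eq:re} determines the $r_k$, including $r_1=g^2$. Equation~\eqref{eq:im} then determines the expansion of $\ln B$ at infinity, and hence $B$ and its zeros. If an upper bound $m_0\ge m$ is known, the first $2m_0$ coefficients suffice, since two rational functions of degree at most $m_0$ that agree through order $E^{-2m_0}$ are equal.

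We have shown that \emph{one loss spectrum determines $C$ on $[0,T]$, for any lattice, any $T>0$, and any $g>0$}. The reconstruction consists of Eqs.~\eqref{eq:l0}--\eqref{eq:ell}, \eqref{eq:Q}, and \eqref{eq:main}, supplemented by Eqs.~\eqref{eq:re} and \eqref{eq:im} when the area falls short of $2\pi g^2$. Since $C$ is entire, two lattices with the same loss spectrum have the same $\rho$. This last statement is one of uniqueness only, and we make no claim of stable resolution beyond $1/T$.

\section{Methods}
\label{methods}

\subsection{Propagation of errors}

We now reconstruct $C$ on $[0,T/2]$ from an imperfect estimate $\ell'$ of $\ell$. Primes denote the quantities obtained from $\ell'$ through Eqs.~\eqref{eq:exp}, \eqref{eq:Q}, and \eqref{eq:main}. In this section, operator norms are taken on $L^2[0,T/2]$, except in the definition of $\kappa$. This restriction can only lower a norm. Equation~\eqref{eq:rhoS} is the real part of the expectation value of $k\mapsto C*k/\pi$ in a normalized plane wave, so
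\begin{equation}
\sup_E|\rho'_{T/2}(E)-\rho_{T/2}(E)|\le\|C'-C\|/\pi.
\label{eq:sup}
\end{equation}

Let $\|\ell'-\ell\|\le\eta$ and $v=2e^{5\kappa/2}(e^\eta-1)$. We claim that, whenever $v<1$,
\begin{equation}
g^2T\|C'-C\|\le2\exp(e^{\kappa/2}-1)\Big[\frac1{\sqrt{1-v}}-1\Big].
\label{eq:stab}
\end{equation}
The bound depends on the lattice only through $\kappa$. For $\kappa\le1/2$ and $\eta\le0.01$, it gives
\begin{equation}
g^2T\|C'-C\|\le10\,\eta.
\label{eq:ten}
\end{equation}

Two properties of the norm enter the proof. First, $\|sh\|\le(T/2)\|h\|$, because convolution by $sh$ is the commutator of multiplication by $s-T/4$ with convolution by $h$. Second, $\|(T-s)h\|\le T\|h\|$. This holds because the triangle function $\max(T-|s|,0)$ is a positive mixture of phases $e^{i\omega s}$ with total weight $T$, and each phase acts by unitary conjugation.

These properties and Eqs.~\eqref{eq:K} and \eqref{eq:Qx} give $\|\delta+K\|\le e^\kappa$ and $\|\delta+Q_T\|\le e^{3\kappa/2}$. From $\delta+K'=(\delta+K)*\exp_*(\ell'-\ell)$ and $T/(T-s)=\sum_k(s/T)^k$, we obtain
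\begin{equation}
\|Q'-Q\|\le2e^\kappa(e^\eta-1).
\end{equation}
Next we define $L=\ln_*(\delta+Q)$. By Eq.~\eqref{eq:group}, the inverse of $\delta+Q$ is $\delta+Q_T$. Therefore $L'-L=\ln_*[\delta+(\delta+Q_T)*(Q'-Q)]$, and $\|L'-L\|\le-\ln(1-v)$. Differentiating Eq.~\eqref{eq:power} at $\mu=0$ shows that
\begin{equation}
L=-T\sum_{n\ge1}\frac{s^{n-1}}{n!}f^{*n},\qquad\|L\|\le2(e^{\kappa/2}-1).
\end{equation}
In terms of $L$, Eq.~\eqref{eq:main} reads $Tf=-\sum_{n\ge1}(s/T)^{n-1}L^{*n}/n!$, and likewise for the primed quantities. Subtracting term by term gives
\begin{equation}
T\|f'-f\|\le2e^{\|L\|/2}\big(e^{\|L'-L\|/2}-1\big),
\end{equation}
which proves Eq.~\eqref{eq:stab}.

\subsection{Number of atoms}
\label{atoms}

Suppose that a number $\mathcal G$ is known such that $\|C\|\le\mathcal G$ on $[0,T]$ and $1/W\le\mathcal G\le T$. The choice $\mathcal G=T$ is valid for every lattice, while $\mathcal G\sim1/W$ describes a smooth band. In either case $\mathcal G$ sets the scale of the spectrum, since $0\le\rho_{T/2}\le\mathcal G/\pi$. We will show that, for $0<\epsilon\le0.1$,
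\begin{equation}
M=O\Big(\frac{WT}{\epsilon^2}\ln^4\frac{WT}\epsilon\Big)
\label{eq:upper}
\end{equation}
atoms suffice to estimate $\rho_{T/2}$ with a maximum error over all energies whose root mean square is at most $\epsilon\mathcal G$. The constant is absolute. The count includes shot noise, the finite scan range, and the finite number of probe energies.

We fix the coupling by $g^2=1/(2T\mathcal G)$, independently of $\epsilon$. Then $g\le W$ and $\kappa\le1/2$, so that $m=0$ and $P\ge1/4$. To control the wings, we note that conservation of the mean energy gives $|E|(1-P)\le W(1-P)+2g\sqrt{P(1-P)}$. For $|E|>W$, this implies
\begin{equation}
-\ln P\le\frac{1-P}P\le\frac{4g^2}{(|E|-W)^2}.
\label{eq:wings}
\end{equation}

Let $\eta=\epsilon/10$ and $\Lambda=\ln(WT/\eta)$. In each of $R$ runs, the probe energy is drawn from the density $p(E)\propto1/(W+|E|)$ on $|E|\le W(1+1/\eta)$, and $n=\lceil4\Lambda\rceil$ atoms are used. If $j$ of them leave the probe, we record
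\begin{equation}
Y=\sum_{k=1}^n\frac1k\binom jk\Big/\binom nk.
\end{equation}
Then $0\le Y\le n$. The mean of $Y$ is $\sum_{k\le n}(1-P)^k/k$, which falls short of $-\ln P$ by a fraction of at most $(3/4)^n$. The estimate of $\ell$ is
\begin{equation}
\ell'(s)=-\frac1R\sum_{r=1}^R\frac{Y_r\,e^{-iE_rs}}{2\pi p(E_r)}.
\end{equation}

We bound its bias using $\|h\|\le(T/2)\sup|h|$. By Eq.~\eqref{eq:sum}, the truncation of the logarithm contributes at most $(3/4)^ng^2T^2/2\le\eta/4$. By Eq.~\eqref{eq:wings}, the omitted wings contribute at most $2g^2T\eta/(\pi W)\le\eta/\pi$.

For the fluctuation $h$ of $\ell'$ about its mean, conjugation by $e^{s/T}$ and Plancherel's theorem give
\begin{equation}
\|h\|\le\sqrt e\,\sup_\omega\Big|\int_0^\infty h(s)e^{i\omega s-s/T}ds\Big|.
\end{equation}
At fixed $\omega$, the integral is the centered average of $R$ independent variables of modulus $Y/[2\pi p(E)|\omega-E+i/T|]$. Since $1/p=O(\Lambda)(W+|E|)$, these are bounded by $O(\Lambda^2WT/\eta)$. Their second moment is at most
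\begin{equation}
\frac{nT}{4\pi}\sup_E\frac{-\ln P(E)}{p(E)}=O(\Lambda^2WT),
\end{equation}
where we used $P\ge1/4$ and Eq.~\eqref{eq:wings}. Bernstein's inequality bounds the probability that the integral exceeds $\eta/10$ by $4\exp[-cR\eta^2/(\Lambda^2WT)]$. Here and below, $c$ denotes a positive absolute constant that may change between uses.

The integral has slope $O(\Lambda^2WT^2/\eta)$ in $\omega$, and it is smaller than $\eta/10$ for $|\omega|>c\Lambda^2W/\eta^2$. A grid whose size is polynomial in $WT/\eta$ therefore controls the supremum. By a union bound, $R=O(\Lambda^3WT/\eta^2)$ runs give $\|h\|\le\eta/3$, except with probability $\epsilon^2$.

Outside this event, $\|\ell'-\ell\|\le\eta$, and Eqs.~\eqref{eq:sup} and \eqref{eq:ten} bound the error by $2\epsilon\mathcal G/\pi$. After we clip the estimate to $[0,\mathcal G/\pi]$, the mean square of the maximum error is at most $5\epsilon^2\mathcal G^2/\pi^2<\epsilon^2\mathcal G^2$. With $M=nR$, this proves Eq.~\eqref{eq:upper}.

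\section{Results for simple lattices}
\label{simple}

\subsection{Few-site lattices}

A single site at zero energy already shows how the golden rule fails. With $\Omega=\sqrt{g^2+E^2/4}$,
\begin{equation}
A(E)=e^{iET/2}\Big[\cos\Omega T-\frac{iE}{2\Omega}\sin\Omega T\Big].
\end{equation}
At $gT=\pi$ the loss vanishes on resonance, so the golden rule assigns no weight to the energy of the only level. The example also shows that the threshold $\pi/2$ is sharp. The function $A(iy)$ is real, starts at $\cos gT$, and tends to $1$. It therefore has a zero with $y>0$ when $\pi/2<gT<3\pi/2$.

For small $gT$, the resonant rate is $\Gamma(0)=g^2T[1+(gT)^2/6+\cdots]$, and its relative shot noise is about $1/(gT\sqrt M)$. A golden-rule analysis with relative error $\epsilon$ thus needs $(gT)^2\lesssim\epsilon$ and $M\gtrsim\epsilon^{-3}$. Extrapolation in $g$ can reduce the bias at the price of further spectra. Equation~\eqref{eq:main} removes it with one.

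For the two- and three-site lattices of Ref.~\cite{Paladugu}, with hopping $t$, the inversion returns $C(s)=\cos ts$ and $C(s)=\cos^2(ts/\sqrt2)$, with no shift or saturation of the lines. For any lattice, its first two orders are
\begin{equation}
g^2C=f_1+\frac{T-s}2\,f_1*f_1-\frac{\ell*\ell}{2(T-s)}+O(\ell^3),
\end{equation}
where $f_1=-\ell/(T-s)$ is the golden-rule estimate.

\subsection{Uniform lattice}

At the end of a semi-infinite uniform chain, $W=2t$ and
\begin{equation}
\rho_{\rm u}(\omega)=\frac2{\pi W^2}\sqrt{W^2-\omega^2},\qquad\sup|G|=\frac2W.
\end{equation}
Hence $\kappa\le g^2T/t$. With the many-site parameters of Ref.~\cite{Paladugu} ($t=h\times492$~Hz, $g=h\times50$~Hz, $T=20$~ms), such a chain has $\kappa\le0.64$. It is free of zeros even though $gT=2\pi$.

We now show that Eq.~\eqref{eq:upper} is optimal near this lattice. We allow each of $M$ independent atoms its own pulse $E(\tau)$, $g(\tau)$, with $|g|\le W$ and duration at most $T$. The pulse may depend on earlier outcomes, and the readout records whether the atom remains in the probe. Let $WT\ge4$, $\mathcal G=3/W$, and let $\epsilon$ be below an absolute constant. Then any such protocol that estimates $\rho_{T/2}$ with root-mean-square error $\epsilon\mathcal G$ at each energy, for all lattices with $\|C\|\le\mathcal G$, requires
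\begin{equation}
M\ge c\,WT/\epsilon^2.
\label{eq:lower}
\end{equation}

The idea is that the LDOS has of order $WT$ independent features, while one atom carries a bounded total information about them. We fix a nonzero, smooth, real, even function $\chi$ supported in $[-1,1]$, with zero integral and nonnegative Fourier transform. One example is minus the second derivative of the autocorrelation of a smooth bump. For $|\theta_k|\le1$, we consider
\begin{equation}
\rho=\rho_{\rm u}+\sum_k\theta_k\rho^{(k)},\quad
\rho^{(k)}=\frac\alpha W\,\chi\big(T(\omega-\omega_k)\big).
\end{equation}
The centers are the points $\omega_k=2k/T$ in $[-W/4,W/4]$. Their number $J$ lies between $WT/8$ and $WT/2$. Let $C_k$ and $G_k$ be the transforms of $\rho^{(k)}$. The first two moments of $\chi$, of orders zero and one, vanish, so on the real axis
\begin{equation}
|G_k(\omega)|\le\frac{c\,\alpha}{W(1+T|\omega-\omega_k|)^3}.
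\label{eq:Gk}
\end{equation}
For a small enough absolute constant $\alpha$, we have $\rho\ge\rho_{\rm u}/2$ and $|G|\le3/W$. Each such $\rho$ is the end-site LDOS of a chain, whose parameters are the recurrence coefficients of the orthogonal polynomials of $\rho$. By Eq.~\eqref{eq:rhoS} and the choice of $\chi$, the quantity $\rho_{T/2}(\omega_k)$ is linear in $\theta_k$ with slope $c/W$.

Take any pulse, padded with $g=0$ to length $T$. Let $u=ga$ and $\tilde u(\omega)=\int_0^Tu\,e^{i\omega\tau}d\tau$. Equation~\eqref{eq:eom} gives
\begin{equation}
1-P=2\Re\langle u,C*u\rangle=\int\rho\,|\tilde u|^2d\omega.
\label{eq:loss}
\end{equation}
Differentiating Eq.~\eqref{eq:eom} with respect to $\theta_k$ gives a similar balance for $a_k=\partial a/\partial\theta_k$ and $u_k=ga_k$,
\begin{equation}
X_k^2\equiv|a_k(T)|^2+\int\rho\,|\tilde u_k|^2d\omega=-2\Re\langle u_k,C_k*u\rangle.
\label{eq:bal}
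\end{equation}
This identity holds at every earlier time as well. Since $\|C_k\|\le c/W$ and $|g|\le W$, it implies $\max|a_k|\le cWT$.

By Parseval's theorem, the right side of Eq.~\eqref{eq:bal} is at most $\pi^{-1}\int|G_k\tilde u_k\tilde u|\,d\omega$. For the region $|\omega|>3W/4$, Eq.~\eqref{eq:Gk} bounds the contribution by
\begin{equation}
cW^{-1}(WT)^{-3}\cdot W^2T\max|a_k|\le c/(WT).
\end{equation}
By the Cauchy-Schwarz inequality, the rest is at most $X_kZ_k/\pi$, where
\begin{equation}
Z_k^2=\int_{|\omega|\le3W/4}\frac{|G_k|^2}\rho\,|\tilde u|^2d\omega.
\end{equation}
Thus $X_k^2\le Z_k^2+c/(WT)$. In the inner region $\sum_k|G_k|^2\le c\rho^2$, so Eq.~\eqref{eq:loss} gives $\sum_kZ_k^2\le c$.

The Fisher information that one atom carries about $\theta_k$ is
\begin{equation}
F_k=4\big(\partial_k\sqrt P\big)^2+4\big(\partial_k\sqrt{1-P}\big)^2\le8X_k^2+Z_k^2.
\end{equation}
Here we differentiated $\sqrt{1-P}$ as the $L^2$ norm of $\sqrt\rho\,\tilde u$ and used $|\rho^{(k)}|\le|G_k|/\pi$. It follows that $\sum_kF_k\le c$ for every pulse.

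Fisher information adds over successive atoms, including under adaptive control. We give the $\theta_k$ independent priors $\cos^2(\pi\theta_k/2)$, each of which has Fisher information $\pi^2$. For some $k$, the prior-averaged information $\bar F_k$ in the whole record is at most $cM/J$. The van Trees inequality~\cite{Gill} bounds the average squared error from below by the squared slope divided by $\bar F_k+\pi^2$. For $\rho_{T/2}(\omega_k)$, this gives
\begin{equation}
\frac{9\epsilon^2}{W^2}\ge\frac{c}{W^2\,(M/J+1)},
\end{equation}
which proves Eq.~\eqref{eq:lower}. A square pulse followed by the exact inversion is therefore optimal in this class, up to logarithmic factors.

\section{Extended systems}
\label{extended}

\subsection{Aubry-Andr\'e-Harper-Hofstadter model}

We next consider an $N$-site chain with hopping $t$ and site energies $\Delta\cos(2\pi bj+\phi)$, probed at the end site $j=1$. Averaged over the phason $\phi$, the density of states per site of the infinite chain is that of the Hofstadter model at flux $b$, with hoppings $t$ and $\Delta/2$~\cite{Hofstadter}. We denote its Fourier transform by $D_{\rm bulk}(s)$.

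Reference~\cite{Paladugu} averages the loss spectra over $\phi$. Even at weak coupling, this does not give the bulk spectrum, because edge modes sweep through the gaps and fill them~\cite{Kraus}. The weights differ as well, with second moments $t^2+\Delta^2/2$ at the edge and $2t^2+\Delta^2/2$ in the bulk. The same data do give the bulk spectrum if a logarithm is taken before the average. This idea underlies the Thouless and Johnson-Moser formulas for infinite systems~\cite{Thouless,JM}. We derive a version for a finite chain, a finite time, and finitely many phases.

From the reconstructed $C$ at each phase, we form
\begin{equation}
D_\phi(s)=1+s\,\big[\ln_*(\delta+\dot C)\big](s).
\label{eq:D}
\end{equation}
Let $\bar D$ be its average over $q$ equally spaced phases. We claim that, for every $b$ and for $0\le ts\le N/e$,
\begin{multline}
|\bar D(s)-D_{\rm bulk}(s)|\le\xi(s)\\
\equiv\Big(\frac{e\,ts}N\Big)^{2N}+10N\Delta s\,e^{1.2\Delta s-q}.
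\label{eq:bulk}
\end{multline}
For the values $N=101$, $q=100$, and $\Delta=1.8\,t$ of Ref.~\cite{Paladugu}, $\xi$ is below $10^{-10}$ up to $s=30/t$. Inserting $\bar D$ in place of $C$ in Eq.~\eqref{eq:rhoS} then gives the Fourier-limited butterfly with its correct weights.

To prove Eq.~\eqref{eq:bulk}, let $H_1$ be the chain and $H_2$ the chain with site 1 removed. Cramer's rule gives $G(z)=\det(z-H_2)/\det(z-H_1)$. The Laplace transform of $\delta+\dot C$ is $zG(z)$, so the transform of Eq.~\eqref{eq:D} is $-i\,d\ln G/dz$. Hence
\begin{equation}
D_\phi(s)=\Tr e^{-iH_1s}-\Tr e^{-iH_2s}.
\end{equation}

We expand both traces in the hopping, as sums over closed walks. A walk of $2n$ hops has a weight of modulus at most $(ts)^{2n}/(2n)!$. After a continuous average over $\phi$, this weight does not depend on where the walk starts. A walk that spans $r$ sites fits in $\max(N-r+1,0)$ positions of the first chain and $\max(N-r,0)$ positions of the second. The difference of the traces therefore counts each walk with $r\le N$ exactly once, as $D_{\rm bulk}$ does. The missing walks have at least $2N$ hops. There are $\binom{2n}n$ closed walks with $2n$ hops, so their total weight is at most
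\begin{equation}
\sum_{n\ge N}\frac{(ts)^{2n}}{(n!)^2}\le\Big(\frac{e\,ts}N\Big)^{2N},
\end{equation}
by Stirling's bound.

It remains to compare the discrete and continuous averages. The function $D_\phi$ is entire and periodic in $\phi$. For $\Im\phi=\pm1$, Duhamel's formula shows that each propagator differs in norm from its value at $\Delta=0$ by at most $\Delta s\cosh(1)\,e^{\Delta s\sinh1}$. The $k$th Fourier coefficient of $D_\phi$, for $k\ne0$, is thus at most $2N\Delta s\cosh(1)\,e^{1.2\Delta s-|k|}$. Summing over the nonzero multiples of $q$ gives the second term of Eq.~\eqref{eq:bulk}.

The same data yield the Chern numbers. Suppose that $[E-\gamma,E+\gamma]$ lies in a bulk gap, and choose $S\le\min(T,N/et)$ with $S\gamma\ge2e$. Let $n=\lfloor S\gamma/2e\rfloor$, and let $w(\omega)$ be the probability density proportional to $(\sin x/x)^{2n}$ with $x=S\omega/2n$. Its Fourier transform $\tilde w$ is supported in $[-S,S]$. Since $\int(\sin x/x)^{2n}dx\ge2/\sqrt n$, the weight of $w$ outside $[-\gamma,\gamma]$ is at most $e^{1-2n}\le e^{3-S\gamma/e}$. Smoothing the integrated density of states $\mathcal N_b(E)$ with $w$ leads to the estimate
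\begin{equation}
\mathcal N'_b(E)=\frac12+\frac1\pi\int_0^S\tilde w(s)\,\Im\big[e^{iEs}\bar D(s)\big]\frac{ds}s.
\end{equation}
Because $|\tilde w|\le1$ and $\xi(s)/s$ is increasing,
\begin{equation}
|\mathcal N'_b(E)-\mathcal N_b(E)|\le e^{3-S\gamma/e}+\xi(S)/\pi.
\end{equation}

If the interval stays in a gap for all $b\in[b_1,b_2]$, the St\v{r}eda formula~\cite{Streda} states that $\mathcal N_{b_2}(E)-\mathcal N_{b_1}(E)=\sigma(b_2-b_1)$, where the integer $\sigma$ is the Chern number. Rounding the measured slope thus returns $\sigma$ exactly, provided that $\xi(S)\le(b_2-b_1)/8$ and
\begin{equation}
S\ge\frac e\gamma\Big(3+\ln\frac8{b_2-b_1}\Big).
\end{equation}
The time required is the inverse gap, up to a logarithm, and only one edge is probed. These bounds cover the systematic errors. We have not counted the atoms needed for this step, which involves the derivative $\dot C$.

\subsection{Scanning mode spectroscopy}

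Nothing in Sec.~\ref{theory} depends on where the probe is attached. The state $\ket1$ can be a bulk site or any normalized superposition of sites, so the inversion applies directly to the scanning and multi-site schemes proposed in Ref.~\cite{Paladugu}. For two distinct sites, let $C^{(k)}$ be the return amplitude of $(\ket j+i^k\ket l)/\sqrt2$. Then
\begin{equation}
\bra je^{-iH_{\rm latt}s}\ket l=\frac12\sum_{k=0}^3i^{-k}C^{(k)}(s),
\end{equation}
and four loss spectra give an off-diagonal propagator, including its phase.

Equations~\eqref{eq:A}--\eqref{eq:sum} do not use the Hermiticity of $H_{\rm latt}$, and Eq.~\eqref{eq:A1} needs only $|a|\le1$. Whenever $\kappa<1$, or whenever the measured area equals $2\pi g^2$, the inversion therefore applies to lossy lattices as well. For a single probe level, it extends non-Hermitian absorption spectroscopy~\cite{LiXu} beyond linear response, with no need for the drive to be weak compared with the decay rates.

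\section{Conclusion}
\label{conc}

We have shown that the loss spectrum of a probe site can be inverted exactly. One scan at one duration determines the local density of states at any coupling, and Fermi's golden rule is the first term of a convergent closed-form series. At a fixed, nonperturbative coupling the inversion is stable uniformly in the size of the lattice, and for smooth bands it uses the optimal number of atoms up to logarithms. Applied to one edge of a quasiperiodic chain, it gives the bulk Hofstadter spectrum and its Chern numbers.

Two questions remain open. First, when $A$ has zeros in the upper half-plane, Eqs.~\eqref{eq:re} and \eqref{eq:im} locate them from the far wings of the spectrum, and we have not bounded the effect of noise on that step. Second, mean-field interactions, which were significant in the rubidium experiments of Ref.~\cite{Paladugu}, lie outside the linear theory. Momentum state lattices in which the scattering length is tuned to zero~\cite{LiCs} are the natural setting for a first test.

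\begin{thebibliography}{99}
\bibitem{Gadway} B. Gadway, Phys. Rev. A \textbf{92}, 043606 (2015).
\bibitem{Meier} E. J. Meier, F. A. An, and B. Gadway, Phys. Rev. A \textbf{93}, 051602(R) (2016).
\bibitem{Cheuk} L. W. Cheuk \textit{et al.}, Phys. Rev. Lett. \textbf{109}, 095302 (2012).
\bibitem{Kanungo} S. K. Kanungo \textit{et al.}, Nat. Commun. \textbf{13}, 972 (2022).
\bibitem{LiXu} K. Li and Y. Xu, ``Non-Hermitian absorption spectroscopy,'' Phys. Rev. Lett. \textbf{129}, 093001 (2022).
\bibitem{Liang} Q. Liang \textit{et al.}, Phys. Rev. Lett. \textbf{129}, 070401 (2022).
\bibitem{Paladugu} S. N. M. Paladugu, T. Chen, F. A. An, B. Yan, and B. Gadway, ``Spectroscopy of momentum state lattices,'' arXiv:2305.17507 (2023).
\bibitem{Zhao} Z. Zhao \textit{et al.}, ``Strong collective dynamics hidden behind a nearly free single-particle spectrum,'' arXiv:2611.10636 (2026), Sec.~S7.2.
\bibitem{Polaron} ``The heavy Fermi polaron II: injection and ejection spectroscopy,'' arXiv:2612.11477 (2026).
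\bibitem{Burgarth} D. Burgarth, K. Maruyama, and F. Nori, Phys. Rev. A \textbf{79}, 020305(R) (2009).
\bibitem{Matsuura} S. Matsuura, Y. Kawamura, J. Salfi, and S. Iso, ``Quantum Krylov learning,'' arXiv:2610.00537 (2026).
\bibitem{Tian} R. Tian \textit{et al.}, ``Detecting topological phases through dynamics of chiral density in momentum-space lattices,'' arXiv:2611.31878 (2026).
\bibitem{Ciccarello} F. Ciccarello, ``Waveguide-QED-based measurement of a reservoir spectral density,'' arXiv:1407.2182 (2014).
\bibitem{Shi} Y. Shi, P. Chen, D. Wang, Q. Ding, and T. Yu, ``Collective information backflow from a local population record: Identifiability and learning,'' arXiv:2611.16334 (2026).
\bibitem{Takacs} L. Tak\'acs, Acta Math. Acad. Sci. Hung. \textbf{8}, 169 (1957).
\bibitem{Knuth} D. E. Knuth, ``Convolution polynomials,'' Mathematica J. \textbf{2}(4), 67 (1992).
\bibitem{Hurwitz} A. Hurwitz, Acta Math. \textbf{26}, 199 (1902).
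\bibitem{Pitman} J. Pitman, ``Forest volume decompositions and Abel-Cayley-Hurwitz multinomial expansions,'' J. Combin. Theory Ser. A \textbf{98}, 175 (2002).
\bibitem{Toll} J. S. Toll, Phys. Rev. \textbf{104}, 1760 (1956).
\bibitem{Faddeev} L. D. Faddeev and L. A. Takhtajan, \textit{Hamiltonian Methods in the Theory of Solitons} (Springer, Berlin, 1987).
\bibitem{MT} L. Mandelstam and I. Tamm, J. Phys. (USSR) \textbf{9}, 249 (1945).
\bibitem{Klaus} M. Klaus and J. K. Shaw, SIAM J. Math. Anal. \textbf{34}, 759 (2003).
\bibitem{Gill} R. D. Gill and B. Y. Levit, Bernoulli \textbf{1}, 59 (1995).
\bibitem{Hofstadter} D. R. Hofstadter, Phys. Rev. B \textbf{14}, 2239 (1976).
\bibitem{Kraus} Y. E. Kraus, Y. Lahini, Z. Ringel, M. Verbin, and O. Zilberberg, Phys. Rev. Lett. \textbf{109}, 106402 (2012).
\bibitem{Thouless} D. J. Thouless, J. Phys. C \textbf{5}, 77 (1972).
\bibitem{JM} R. Johnson and J. Moser, Commun. Math. Phys. \textbf{84}, 403 (1982).
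\bibitem{Streda} P. St\v{r}eda, J. Phys. C \textbf{15}, L717 (1982).
\bibitem{LiCs} Y. Li \textit{et al.}, Light Sci. Appl. \textbf{11}, 13 (2022).
\end{thebibliography}
\end{document}
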